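\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{sprop}{Proposition}[section]

\newcommand{\I}{\mathcal I}
\newcommand{\ib}{\overline{\mathcal I}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\demo}{\noindent\textit{Proof: }}
\newcommand{\rema}{\noindent\textit{Remark: }}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}
\title{Polygonal compactifications of an affine building through its retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{R\'esum\'e}\end{center}
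Charignon a associ\'e une compactification \`a tout immeuble affine localement fini
muni d'un \'eventail stable par le groupe de Weyl. Nous red\'emontrons son
th\'eor\`eme en plongeant l'immeuble, par ses r\'etractions, dans un produit
d'appartements compactifi\'es. Nous retrouvons sa description par les c\^ones, son
r\'esultat d'unicit\'e et la structure du bord.

\begin{center}\textbf{Abstract}\end{center}
Charignon attached a compactification to every locally finite affine building
endowed with a fan that is stable under the Weyl group. We give a short proof of his
theorem. The retractions embed the building in a product of compactified
apartments, and an elementary lemma on foldings of a Euclidean space shows that its
closure is the union of the compactified apartments. We identify this closure with
Charignon's space of cones, and recover his uniqueness statement and his description
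of the boundary. We also show that, for two given apartments, a bounded number of
apartments contains all pairs made of a chamber of each.

\tableofcontents

\section{Introduction}

Let $\I$ be a locally finite affine building, and $\F$ a decomposition into cones of
the direction of an apartment, stable under the Weyl group. In \cite{Cha}, Charignon
defines cones in $\I$, an equivalence relation between them, and a topology on the
set of classes. His main theorem is that this space is a compactification of $\I$, in
which the closure of each apartment is the polygonal compactification given by $\F$.
No group is involved. For Bruhat--Tits buildings one recovers the spaces of Landvogt
\cite{Lan} and Werner \cite{Wer}; see also \cite{RTW}. Our purpose is to give a
simpler proof of this theorem, for all the buildings and all the decompositions
allowed in \cite{Cha}.

The proof in \cite{Cha} starts from the cones. It requires a long theorem on pairs of
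infinite galleries, a theory of chimneys, separate arguments for the Hausdorff
property and for the extension of retractions, and a four-step extraction for
compactness. We start from the retractions. They send $\I$ into a product of copies
of the compactified apartment, and we take the closure. This space is compact and
metrizable, and the retractions extend to it, by construction. What has to be shown
is that it has the right points. Now a retraction, restricted to an apartment, is a
continuous map that moves each point by an element of a fixed finite subset of the
Weyl group. Such maps are finite in number, and they extend to the compactified
apartment because a connected finite set is a point (Lemma~\ref{fold}). This gives
Theorem~\ref{main} in a few lines. The cones are then read off from the space already
built (Theorem~\ref{cones}).

Several ideas come from earlier work. The cones, their cores and the statements to be
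proved are Charignon's, but no result of \cite{Cha} is used. Embedding a building in
a product is the method of Caprace and L\'ecureux \cite{CL}, who compactify the set
of spherical residues by means of projections, and use combinatorial sectors to show
that the result is a union of compactified apartments. R\'emy and Trojan \cite{RT}
compare several compactifications of the set of special vertices. Horofunctions give
another approach, for the fans that come from a polyhedral norm \cite{Bri,CKS}. That
a retraction cuts an apartment into finitely many pieces is known
(\cite[\S4.3]{Cha}, and \cite{Heb} for masures), and compact spaces of marked
apartments appear in \cite{Hae}. The geometric point of view is also developed in
Rousseau's book \cite{Rou}; we have not been able to compare our proofs with that
text. Further credits are given where they arise.

Section~\ref{s:data} fixes the data and lists the textbook facts that we use.
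Section~\ref{s:apt} treats one apartment and contains the folding lemma.
Section~\ref{s:gen} gives three short results on the existence of apartments. The
compactification is built in Section~\ref{s:con}, whose theorem does not depend on
Section~\ref{s:gen}, and it is identified with Charignon's in Section~\ref{s:top}.
This completes the proof of the main theorem. Sections~\ref{s:uni} and~\ref{s:bd}
deduce its two complements: uniqueness in the presence of a group, and the
decomposition of the boundary into affine buildings.

\section{The data}\label{s:data}

\subsection{Conventions and standard facts}

The building $\I$ is affine, locally finite, and carries its complete system of
apartments. It need not be thick or irreducible, and it may have a Euclidean factor
on which the Weyl group acts trivially. Let $A$ be the model apartment, $V$ its
direction, $W$ its affine Weyl group, $W^v$ the group of linear parts, and $c_0$ a
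chamber of $A$. Chambers, Weyl chambers and half-apartments are closed. Roots are
linear forms on $V$, and $U_\eps$ is the open ball of radius $\eps$ about $0$ in $V$.

A \emph{chart} is a type-preserving isomorphism from $A$ onto an apartment. We say
that it contains a set if its image does. For a chamber $c$ of $\I$, let $\Phi_c$ be
the set of charts sending $c_0$ to $c$. A \emph{ray} is a map
$t\mapsto\phi(a+tu)$, $t\geq0$, where $\phi$ is a chart and $u\in V$ may be zero. A
\emph{tail} is its restriction to some $[T,\infty[$. Two rays, or two geodesic lines,
are \emph{parallel} if the distance between their points of parameter $t$ is bounded.
We use the following classical facts (\cite[\S2]{BT}, \cite[Ch.~5 and~11]{AB},
\cite{Par}).

\begin{itemize}
\item[(I1)] Any two chambers lie in an apartment. For two charts $\phi,\psi$, there
is $w\in W$ such that $\phi=\psi w$ on $\phi^{-1}(\psi(A))$. This set and the
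\emph{coincidence set} $\{a\mid\phi(a)=\psi(a)\}$ are intersections of
half-apartments.

\item[(I2)] The space $\I$ is proper and CAT(0), and apartments are closed and
convex. So local geodesics are geodesics, and parallel rays with the same origin are
equal. Two parallel geodesic lines, possibly equal, lie in an apartment: they bound a
flat strip \cite[II.2.13]{BH}, and \cite[Theorem~11.53]{AB} puts such a strip in an
apartment.

\item[(I3)] For each chamber $c$ there is a unique map $\rho_c:\I\to A$, the
\emph{retraction} centred at $c$, such that $\rho_c\phi=\mathrm{id}$ for all
$\phi\in\Phi_c$. It is $1$-Lipschitz and preserves distances from the points of $c$.
For any chart $\psi$, the map $\rho_c\psi$ agrees on each chamber with an element of
$W$. If $c'$ is $s$-adjacent to $c$, then
$\rho_{c'}(x)\in\{\rho_c(x),s\rho_c(x)\}$; this is one of the axioms of the Weyl
distance. Hence, for chambers $c,d$ at gallery distance $n$,
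\begin{equation}\label{move}
\rho_d(x)\in W_n\,\rho_c(x)\quad\text{for all }x\in\I,
\qquad\text{where }W_n=\{w\in W\mid\ell(w)\leq n\}.
\end{equation}

\item[(I4)] Write $\phi_n\to\phi$ if, on each chamber, $\phi_n=\phi$ for large $n$.
Then $\Phi_c$ is compact and metrizable: by local finiteness and completeness of the
system of apartments, it is a closed subset of a countable product of finite sets. In
particular, a sequence of charts that agree at one point has a convergent
subsequence.
\end{itemize}

\subsection{The decomposition into cones}

Our hypotheses are (H1)--(H7) of \cite{Cha}. The set $\F$ is a finite, $W^v$-stable
partition of $V$ into relatively open polyhedral convex cones, and $\{0\}\in\F$. The
closure of a cone of $\F$ is a union of cones of $\F$. We write $g\leq f$ for
$g\subset\bar f$, and in that case $\bar g=\spn g\cap\bar f$, where $\spn g$ is the
linear span.

We have $f+\bar f\subset f$. Moreover $\bar f$ contains no line. Indeed, if
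$\pm u\in\bar f$ and $g$ is the cone containing $u$, then $-u\in\bar g$, so $0\in g$
and $u=0$.

\subsection{Cores}

The \emph{core} $\delta(f)$ of $f\in\F$ is the set of points of $f$ fixed by the
stabilizer of $f$ in $W^v$. It is not empty, by averaging. We can therefore choose
vectors $v_f\in\delta(f)$ such that $v_{wf}=wv_f$ for all $w\in W^v$. Since $\F$ is a
partition, an element of $W^v$ that sends $v_f$ to $v_g$ sends $f$ to $g$. Let $f^*$
be the union of the Weyl chambers containing $v_f$. It is the convex cone defined by
$\alpha\geq0$ for all roots $\alpha$ with $\alpha(v_f)>0$.

\begin{lemma}\label{roots}
A root either has a constant non-zero sign on $f$, or vanishes on $\delta(f)$. In the
second case it vanishes on $f$ or on $f^\perp$. Consequently $\delta(f)$ lies in the
Weyl facet of $v_f$, and $f$ lies in the interior of $f^*$.
\end{lemma}

\demo If a root vanishes at a point of $f$, its reflection fixes that point and so
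stabilizes $f$. The reflection then fixes $\delta(f)$, and its $(-1)$-eigenline lies
in $\spn f$ or in $f^\perp$.\cqfd

\section{Compactification of the model apartment}\label{s:apt}

\subsection{The space $\bar A$}

This space is classical (see \cite[Appendix~B]{RTW}); we include a proof for
completeness. Two affine cones $a+f$ and $b+f$ meet if and only if $a-b\in\spn f$.
Write $[a+f]$ for the class of $a+f$ under this relation. The classes of direction
$f$ form the \emph{fa\c cade} $A_f=A/\spn f$, and $\bar A=\bigsqcup_{f\in\F}A_f$.
Let $N(a,f,\eps)$ be the set of classes having a representative inside the open
convex set $a+f+U_\eps$. Its trace on $A=A_{\{0\}}$ is that convex set. The basic
neighbourhoods of $\sigma\in\bar A$ are the $N(a,f,\eps)$ with $[a+f]=\sigma$.

\begin{prop}\label{apt}
This defines a compact metrizable topology on $\bar A$, in which $A$ is open and
dense, and on which $W$ acts by homeomorphisms. The sets $N(a+kv_f,f,1/k)$, $k\geq1$,
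form a decreasing basis of neighbourhoods of $[a+f]$. In particular
$a+tv_f\to[a+f]$ as $t\to\infty$.
\end{prop}

\demo If $[a'+f]=[a+f]$, then $a+kv_f\in a'+f$ for large $k$, so the sets of the
statement are cofinal among the basic neighbourhoods. If $b+g$ lies in an open convex
set $O$, then so does $b+v_g+g+U_\eps$ for small $\eps$. So we have a topology, in
which the $N(a,f,\eps)$ are open. Taking $a$ in a countable dense set and $\eps$
rational gives a countable base. The claims on $A$ and $W$ are clear.

To separate $[a+f]\neq[b+g]$, it suffices to find representatives at positive
distance. This is immediate if $f=g$. Otherwise we may assume
$f\cap\bar g=\emptyset$. The disjoint polyhedra $v_f+\bar f$ and $\bar g$ are at
positive distance, so by scaling the distance from $a+kv_f+f$ to $b+g$ tends to
infinity.

It remains to find a cluster point of a sequence, which we may take of the form
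$[x_n+g]$. Identify $A$ with $V$. Adding a large multiple of $v_g$ to $x_n$, we may
assume that $x_n$ is at distance at least $n$ from every $h\in\F$ with
$g\not\leq h$. Choose $f\in\F$ of least dimension such that a subsequence of $(x_n)$
stays at bounded distance from $f$. Then $g\leq f$. After extraction, $x_n=z_n+y_n$
with $y_n\in f$ and $z_n\to z$. By minimality, the distance from $y_n$ to
$\bar f\setminus f$ tends to infinity. So for each $k$ and all large $n$ we have
$y_n-kv_f\in f$, and $x_n+g\subset z+kv_f+f+U_{1/k}$. Thus
$[x_n+g]\to[z+f]$.\cqfd

\subsection{Extension of foldings}

\begin{lemma}\label{fold}
Let $\Omega\subset W$ be finite, and let $P(\Omega)$ be the set of continuous maps
$\theta:A\to A$ such that $\theta(a)\in\Omega a$ for all $a$. Then $P(\Omega)$ is
finite, and each of its elements extends to a continuous map $\bar A\to\bar A$.
\end{lemma}

\demo Choose finitely many hyperplanes outside which distinct elements of $\Omega$
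take distinct values. On a component of their complement, the closed sets
$\{\theta=w\}$, $w\in\Omega$, form a finite partition, so $\theta$ is given there by
a single $w$. There are finitely many components, and their union is dense. Hence
$P(\Omega)$ is finite.

Let $\sigma\in\bar A$, and let $(N_k)$ be its basis of neighbourhoods from
Proposition~\ref{apt}. Each $N_k\cap A$ is convex. So the set
\[ L=\bigcap_k\overline{\theta(N_k\cap A)} \]
of cluster values of $\theta$ at $\sigma$ is a decreasing intersection of non-empty
compact connected sets, and is non-empty and connected. It is contained in the finite
set $\Omega\sigma$, because $W$ acts continuously on $\bar A$. Hence $L$ is a point.
So $\theta$ has a limit at every point of $\bar A$, and these limits define a
continuous extension.\cqfd

\section{Three results on the existence of apartments}\label{s:gen}

\subsection{Gluing charts}

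The first lemma is a form of the standard fact that two opposite sectors lie in an
apartment \cite{Par}.

\begin{lemma}\label{glue}
Suppose that two charts $\phi,\psi$ agree on a chamber $e$, and let $C$ be a Weyl
chamber. Then some chart is equal to $\phi$ on $e-C$ and to $\psi$ on $e+C$.
\end{lemma}

\demo Take $p$ interior to $e$ and $u\neq0$ interior to $C$. The path equal to
$\phi(p+tu)$ for $t\leq0$ and to $\psi(p+tu)$ for $t\geq0$ is a local geodesic. So it
is a geodesic line, and lies in an apartment. This apartment contains $\phi(e)$; let
$\chi$ be its chart equal to $\phi$ on $e$. The line is then $\chi(p+tu)$. A
half-apartment containing $e$ and $p\pm\R_+u$ contains $e\pm C$, and we conclude by
(I1).\cqfd

\begin{lemma}\label{prolong}
Let $v$ lie in a Weyl chamber $C$. Suppose that two charts $\phi,\psi$ agree on
$[b,b+\eps v]$ for some $\eps>0$. Then some chart is equal to $\phi$ on $b-\R_+v$ and
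to $\psi$ on $b+C$.
\end{lemma}

\demo Decreasing $\eps$, we may assume that the segment lies in a chamber $e$. Let
$\phi_n$ be a chart equal to $\psi$ on $e$ and containing $\phi(b-nv)$. By convexity
it contains the geodesic $\phi([b-nv,b+\eps v])$, so $\phi_n=\phi$ on
$[b-nv,b+\eps v]$. A cluster point $\phi'$ of $(\phi_n)$ is equal to $\psi$ on $e$
and to $\phi$ on $b-\R_+v$. Apply Lemma~\ref{glue} to $\phi'$ and $\psi$.\cqfd

\subsection{Pairs of apartments}

The idea of prolonging a segment at both ends is taken from \cite[\S4.6]{Cha}, where
it serves to change the system of apartments.

\begin{prop}\label{pairs}
Let $B,B'$ be apartments. There is a family of at most $|W^v|^2$ apartments, each
sharing a chamber with $B$ and a chamber with $B'$, such that for any chambers
$d\subset B$ and $d'\subset B'$ some member of the family contains $d\cup d'$.
\end{prop}

\demo Take a chart $\chi$ with $d=\chi(e)$ and $d'=\chi(e')$, interior points
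$a\in e$ and $b\in e'$, and a Weyl chamber $C$ containing $b-a$. Let $\phi$ be the
chart of $B$ equal to $\chi$ on $e$, and $\psi$ the chart of $B'$ equal to $\chi$ on
$e'$. By Lemma~\ref{glue}, some chart $\chi_1$ is equal to $\phi$ on $e-C$ and to
$\chi$ on $e+C$. As $e+C$ is a neighbourhood of $b$, we have $\chi_1=\psi$ on $e'$.
Gluing $\chi_1$ and $\psi$ gives a chart equal to $\phi$ on $a-C\subset e'-C$ and to
$\psi$ on $b+C$.

Its image $Z$ contains $d$ and $d'$. It also contains a sector of $B$ and a sector of
$B'$, with opposite directions in $Z$. So $Z$ is the convex hull of any subsector of
the first together with any subsector of the second. Two sectors of an apartment with
the same direction share a subsector. Hence $Z$ is determined by a direction of
sectors in $B$ and one in $B'$.\cqfd

\begin{cor}\label{tails}
Any two rays have tails in a common apartment.
\end{cor}

\demo If $r\subset B$ and $r'\subset B'$, one member of the family contains both
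$r(n)$ and $r'(n)$ for infinitely many $n$, and it is convex.\cqfd

\rema The same argument shows that two infinite minimal galleries have tails in a
common apartment, which is the theorem of \cite[\S4.5]{Cha}. Local finiteness plays
no part in it.

\section{Construction of $\ib$}\label{s:con}

\subsection{Definition}

\begin{defin}
Let $\iota:\I\to\prod_c\bar A$ be the map $x\mapsto(\rho_c(x))_c$, where $c$ runs
over the countable set of chambers of $\I$. We let $\ib$ be the closure of
$\iota(\I)$, and we still write $\rho_c:\ib\to\bar A$ for the coordinate of index
$c$.
\end{defin}

\subsection{The theorem}

\begin{theo}\label{main}\leavevmode
\begin{enumerate}
\item The space $\ib$ is compact and metrizable, and $\iota$ identifies $\I$ with a
dense open subset. Retractions and type-preserving automorphisms extend continuously
to $\ib$.
\item Every chart $\phi$ extends to a homeomorphism $\bar\phi$ from $\bar A$ onto the
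closure of $\phi(A)$ in $\ib$.
\item For every chamber $c$, the map $\Phi_c\times\bar A\to\ib$,
$(\phi,\sigma)\mapsto\bar\phi(\sigma)$, is continuous and surjective.
\end{enumerate}
\end{theo}

\demo 1. The space $\ib$ is closed in a countable product of compact metrizable
spaces, and $\iota$ is continuous. For $x\in c$, the distance from $x$ to $y$ is
$|\rho_c(y)-\rho_c(x)|$, so $\iota$ is an embedding. If $\iota(x_n)\to\xi$ and
$\rho_c(\xi)\in A$, then $(x_n)$ is bounded, so $\xi\in\iota(\I)$. Hence
$\iota(\I)=\rho_c^{-1}(A)$ is open. The retractions are the coordinates, and a
type-preserving automorphism permutes the coordinates.

2. Let $\phi\in\Phi_c$, and let $d$ be a chamber at gallery distance $n$ from $c$.
By (\ref{move}), $\rho_d\phi\in P(W_n)$. By Lemma~\ref{fold}, every coordinate of
$\iota\phi$ extends continuously to $\bar A$. This defines $\bar\phi$, which is
injective because $\rho_c\bar\phi=\mathrm{id}$.

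3. Let $\phi_k\to\phi$ in $\Phi_c$. The maps $\rho_d\phi_k$ converge pointwise to
$\rho_d\phi$ inside the finite set $P(W_n)$. So they are equal to it for large $k$,
and then $\rho_d\bar\phi_k=\rho_d\bar\phi$. Thus every coordinate of our map is
continuous. Its image is compact and contains $\I$, so it is $\ib$.\cqfd

\rema An automorphism $\gamma$ that permutes the types satisfies
$\rho_{\gamma c}\gamma=\theta\rho_c$ for all $c$, where $\theta$ is an isometry of
$A$ stabilizing $c_0$. So it too extends whenever $\theta$ preserves $\F$.

\begin{cor}\label{two}
Any two points $\xi,\eta$ of $\ib$ lie in the closure of one apartment. If
$\xi\in\bar B$ and $\eta\in\bar B'$, this apartment may be chosen to share a chamber
with $B$ and a chamber with $B'$.
\end{cor}

\demo By the theorem, such apartments $B,B'$ exist. The set $B\times B'$ is covered
by the finitely many $Z\times Z$ given by Proposition~\ref{pairs}. Take
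closures.\cqfd

\section{The topology of $\ib$ in terms of cones}\label{s:top}

\subsection{Cones and their axes}

We recall the definitions of \cite[\S\S5.2--5.4 and 6.1]{Cha}, written with charts.
Let $\phi$ be a chart, $a\in A$, $f\in\F$, and let $U$ be a $W^v$-stable
neighbourhood of $0$ in $V$. The \emph{cone} of $\I$ with core $\phi(a+\delta(f))$,
and its thickening by $U$, are
\[ F=\bigcup_\psi\psi(a+f),\qquad
\widehat{F+U}=\bigcup_{\psi'}\psi'\bigl(a+((f+U)\cap f^*)\bigr). \]
Here $\psi$ runs over the charts equal to $\phi$ on $a+\delta(f)$, and $\psi'$ over
those equal to $\phi$ on a neighbourhood of $a$ in $a+\delta(f)$ (equivalently, by
(I1), on the \emph{base} of the core). Note that $F\subset\widehat{F+U}$.

Two cones are \emph{parallel} if their cores have subcones of the same direction as
themselves that lie in one apartment and are translates of each other there. They are
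\emph{equivalent} if they both contain a third cone parallel to them. Let $\V(F,U)$
be the set of classes having a representative inside $\widehat{F+U}$. Charignon's
space is the set of classes, where the basic neighbourhoods of a class are the
$\V(F,U)$ with $F$ in that class. We shall not assume that equivalence is transitive,
nor that this defines a topology.

We call the ray $r(t)=\phi(a+tv_f)$ the \emph{axis} of $F$. It converges in $\ib$ to
\[ r(\infty)=\bar\phi([a+f]). \]
By (I1) and Lemma~\ref{roots}, the condition on $\psi$ says that
$\psi(a+tv_f)=r(t)$ for all $t\geq0$, and the condition on $\psi'$ says the same for
all small $t\geq 0$.

Suppose that a chart $\chi$ contains a tail of $r$. By (I1) this tail reads
$r(t)=\chi(a'+tv_{f'})$, for a unique affine cone $a'+f'$. For each $\psi$ as above,
the element of $W$ that carries $\psi$ to $\chi$ in (I1) sends $a$ to $a'$ and $v_f$
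to $v_{f'}$, hence $a+f$ to $a'+f'$. This has three consequences. First, $F$ and
$\widehat{F+U}$ depend only on $r$ and $U$; we write $F=F(r)$. Second,
\begin{equation}\label{trace}
F(r)\cap\chi(A)\subset\chi(a'+f'),\quad
\text{with equality if $\chi$ contains all of $r$.}
\end{equation}
Third, in view of Corollary~\ref{tails}, two cones are parallel if and only if their
axes are: in a chart containing tails of both, each condition says that the two
directions are the same element of $\F$.

The next lemma only serves to show that the definitions do not depend on how a cone
is presented.

\begin{lemma}
The set $F(r)$ determines $r$.
\end{lemma}

\demo Suppose $F(r)=F(r')$, so that $r'(t)\in F(r)$ for $t>0$. In a chart containing
tails of $r$ and $r'$, with directions $f$ and $f'$, formula (\ref{trace}) gives
$v_{f'}\in\bar f$, and symmetrically $v_f\in\overline{f'}$. So $f=f'$ and the axes
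are parallel. Take $s>0$ such that $r'(]0,s])$ lies in one facet. Some chart contains
$r$ and $r'(s)$. It then contains $r'(0)$, hence all of $r'$ by (I2). In this chart,
(\ref{trace}) gives an equality $a+f=a'+f$. As $\bar f$ contains no line,
$a=a'$.\cqfd

\subsection{Equivalence of cones}

The following nestedness property is stated in \cite[\S5.2]{Cha}. Our proof uses
parallel lines, in the spirit of the treatment of Weyl cones in \cite[\S3]{KLP}.

\begin{lemma}\label{nest}
Let $r(t)=\phi(a+tv_f)$ and $r'(t)=\phi(b+tv_f)$, with $b\in a+f$. Then
$F(r')\subset F(r)$.
\end{lemma}

\demo Put $v=v_f$; we may assume $v\neq0$. Let $y=\psi(b+u)$, with $u\in f$ and
$\psi=\phi$ on $b+\R_+v$. Some Weyl chamber contains $u$ and $v$, so by
Lemma~\ref{prolong} we may assume $\psi=\phi$ on all of $b+\R v$. The lines
$t\mapsto\phi(p+tv)$ and $t\mapsto\psi(p+tv)$, for $p\in A$, are then all parallel.
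By (I2) there is a chart $\chi$ equal to $\phi$ on $a+\R v$ and containing $y$. Let
$c=\chi(c_0)$. It suffices to prove that $\rho_c(y)\in a+f$.

Each of our lines lies in an apartment together with the line $\chi(q+tv)$, where $q$
is interior to $c_0$. That apartment contains $c$, so $\rho_c$ maps the line to a
line of velocity $v$. Thus $\rho_c\phi$ and $\rho_c\psi$ commute with the
translations by $\R v$. On each chamber they are therefore given by elements of $W$
whose linear parts fix $v$, and so stabilize $f$. Cutting $[a,b]$ and $[b,b+u]$ along
the walls, we see that
\[ \rho_c(y)-a=\bigl(\rho_c\psi(b+u)-\rho_c\psi(b)\bigr)
+\bigl(\rho_c\phi(b)-\rho_c\phi(a)\bigr) \]
is a sum of vectors of $f$.\cqfd

\begin{prop}\label{equiv}
The cones $F(r)$ and $F(r')$ are equivalent if and only if $r(\infty)=r'(\infty)$.
\end{prop}

\demo Let $F(r'')\subset F(r)$, with $r''$ parallel to $r$. Then
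$r''(1)=\psi(a+u)$, where $u\in f$ and $r(t)=\psi(a+tv_f)$. By (I2),
$r''(1+t)=\psi(a+u+tv_f)$, so $r''(\infty)=r(\infty)$. Equivalent cones therefore
have the same limit.

Conversely, assume $r(\infty)=r'(\infty)$. By Corollary~\ref{tails}, we can write
$r(T+t)=\chi(a+tv_f)$ and $r'(T+t)=\chi(a'+tv_{f'})$ for $t\geq0$, with $T>0$. Since
$\bar\chi$ is injective, $f=f'$ and there is a point $b\in(a+f)\cap(a'+f)$. By
Lemma~\ref{nest}, the cone with axis $\chi(b+tv_f)$ is contained in
$F(r(T+\cdot))$, which is contained in $F(r)$. Likewise it is contained in
$F(r')$.\cqfd

\subsection{Neighbourhoods}

\begin{lemma}\label{nbhd}
Let $F=F(r)$, $F_n=F(r(n+\cdot))$ and $\xi=r(\infty)$.
\begin{enumerate}
\item For every $U$, there is an open set $O\ni\xi$ of $\ib$ such that
$O\cap\I\subset\widehat{F+U}$.
\item Every neighbourhood of $\xi$ contains $\widehat{F_n+U_{1/n}}$ for some $n$.
\end{enumerate}
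\end{lemma}

\demo Write $r(t)=\phi(a+tv)$, with $v=v_f$.

1. Composing $\phi$ with an element of $W$, we may assume that $c_0$ contains $a+tv$
for small $t\geq0$. Let $c=\phi(c_0)$. By Lemma~\ref{roots}, there is $\eps>0$ with
$U_\eps\subset U$ and $v+U_\eps\subset f^*$. Put $O=\rho_c^{-1}(N(a+v,f,\eps))$. A
point $y\in O\cap\I$ is equal to $\psi(\rho_c(y))$ for some $\psi\in\Phi_c$, and
$\rho_c(y)-a\in v+f+U_\eps\subset(f+U)\cap f^*$. So $y\in\widehat{F+U}$.

2. It suffices to show that any sequence $y_n\in\widehat{F_n+U_{1/n}}$ has $\xi$ as a
cluster point. Write $y_n=\psi_n(a+nv+u_n)$, where $u_n\in(f+U_{1/n})\cap f^*$ and
$\psi_n=\phi$ on an initial segment of $a+nv+\R_+v$. Some Weyl chamber contains $u_n$
and $v$, so by Lemma~\ref{prolong} we may assume $\psi_n=\phi$ on $[a,a+nv]$. After
extraction, $\psi_n$ converges to a chart $\psi$ equal to $\phi$ on $a+\R_+v$. Also
$a+nv+u_n\to[a+f]$. By Theorem~\ref{main}(3),
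$y_n\to\bar\psi([a+f])=r(\infty)$.\cqfd

\begin{theo}\label{cones}
The map $F(r)\mapsto r(\infty)$ induces a bijection from the set of classes of cones
onto $\ib$. The sets $\V(F,U)$, for $F$ in the class of $\xi$, form a basis of
neighbourhoods of $\xi$. Hence Charignon's space is homeomorphic to $\ib$. In
particular it is compact and Hausdorff, and has all the properties listed in
Theorem~\ref{main}.
\end{theo}

\demo The first assertion follows from Proposition~\ref{equiv} and
Theorem~\ref{main}(3). Given $F$ and $U$, take $O$ as in Lemma~\ref{nbhd}(1). By
Lemma~\ref{nbhd}(2), every point of $O$ is represented by a cone contained in
$O\cap\I$, hence in $\widehat{F+U}$. So $O\subset\V(F,U)$. Conversely, $\V(F,U)$ lies
in the closure of $\widehat{F+U}$, since $r(t)\in F(r)$ for $t>0$. By
Lemma~\ref{nbhd}(2), every closed neighbourhood of $\xi$ therefore contains some
$\V(F_n,U_{1/n})$.\cqfd

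\section{Uniqueness}\label{s:uni}

Let $G$ be a group acting on $\I$ by type-preserving automorphisms, transitively on
the set of charts. Give it the topology in which the fixators of bounded sets form a
basis of neighbourhoods of $1$. This includes the setting of \cite[\S7]{Cha}, where
$G$ has a valued root datum; root groups will not be needed.

\begin{sprop}
Let $Y$ be a compact Hausdorff space containing $\I$ as a dense subspace. Assume that
the action of $G$ extends to a continuous action on $Y$, and that one chart extends
to a continuous injection $\bar A\to Y$. Then the identity of $\I$ extends to a
$G$-equivariant homeomorphism $\ib\to Y$.
\end{sprop}

\demo By transitivity, every chart $\phi$ extends to a continuous injection
$\hat\phi:\bar A\to Y$. Let $\phi_n\to\phi$ in $\Phi_c$, and write
$\phi_n=\gamma_n\phi$ with $\gamma_n\in G$. The $\gamma_n$ fix $c$. By local
finiteness, any subsequence has a further subsequence along which $\gamma_n^{-1}$ is
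eventually constant on each bounded set. Along it, $\gamma_n\gamma_m^{-1}\to1$ in $G$
as $m,n\to\infty$, hence uniformly on the compact space $Y$. So the maps
$\hat\phi_n=\gamma_n\gamma_m^{-1}\hat\phi_m$ form a uniformly Cauchy sequence. Its
limit is continuous and equal to $\phi$ on $A$, so it is $\hat\phi$. It follows that
$(\phi,\sigma)\mapsto\hat\phi(\sigma)$ is continuous on $\Phi_c\times\bar A$. Its
image is compact and contains $\I$, so it is $Y$.

Thus $Y$ and $\ib$ are both quotients of $\Phi_c\times\bar A$. Two elements
$(\phi,[a+f])$ and $(\psi,[b+g])$ have the same image, in either space, exactly when
the rays $\phi(a+tv_f)$ and $\psi(b+tv_g)$ have the same limit there. Read tails of
these rays in one chart (Corollary~\ref{tails}). In both cases the condition says
that they have the same limit in $\bar A$. So the two quotients coincide.
Equivariance follows by density.\cqfd

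\section{Description of the boundary}\label{s:bd}

\subsection{The fa\c cades are buildings}

The walls of $A$ whose direction contains $f$ project to a locally finite family of
hyperplanes of $A_f$, stable under its own reflections. This makes $A_f$ an affine
Coxeter complex, possibly with a Euclidean factor. These structures are permuted by
$W$. So the closure of any apartment is divided into fa\c cades, and these into
facets. The closure of a facet in its fa\c cade is called a closed facet.

\begin{lemma}\label{facet}
If two charts agree on $a+\R_+v_f$, their extensions agree on the closed facet of
$[a+f]$.
\end{lemma}

\demo Let $[b+f]$ lie in this closed facet, with $b-a\in f^\perp$. The coincidence
set is a finite intersection of half-apartments $\{p\mid\alpha(p-a)\geq-k\}$, with
$k\geq0$ and $\alpha(v_f)\geq0$. It suffices to check that each contains $b+tv_f$ for
large $t$. This is clear if $\alpha(v_f)>0$, or if $\alpha$ vanishes on $f^\perp$.
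Otherwise $\alpha$ vanishes on $f$, by Lemma~\ref{roots}. The half-apartment is then
the preimage of a half-apartment of $A_f$, which contains $[a+f]$ and hence
$[b+f]$.\cqfd

\begin{prop}\label{axioms}
The facet and the closed facet of a point of $\ib$ do not depend on the compactified
apartment containing it. Any two facets lie in a compactified apartment. If $\bar B$
and $\bar B'$ both contain two given facets, some isomorphism $B\to B'$ has an
extension fixing both pointwise.
\end{prop}

\demo Let $\xi\in\bar B\cap\bar B'$. Take axes in $B$ and in $B'$ converging to
$\xi$, and an apartment $Z$ containing tails of both. By Lemma~\ref{facet}, $\xi$ has
the same facet and closed facet in $\bar B$ as in $\bar Z$, and in $\bar Z$ as in
$\bar B'$. The second assertion now follows from Corollary~\ref{two}.

For the third we argue as in \cite[\S8.1]{Cha}. By Corollary~\ref{two}, the two
facets lie in some $\bar Z$, where $Z$ shares a chamber $c$ with $B$ and a chamber
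with $B'$. Let $\phi,\chi\in\Phi_c$ be the charts of $B$ and $Z$. Both
$\bar\phi^{-1}$ and $\bar\chi^{-1}$ are restrictions of $\rho_c$, so
$\bar\chi\bar\phi^{-1}$ fixes $\bar B\cap\bar Z$. Compose it with the analogous map
$\bar Z\to\bar B'$.\cqfd

For a parallelism class $\zeta$ of axes, put
$\I_\zeta=\{r(\infty)\mid r\in\zeta\}$. Axes with the same limit are parallel
(Proposition~\ref{equiv}), so these \emph{fa\c cades} form a partition of $\ib$. The
class of constant axes gives $\I$. A compactified apartment that meets $\I_\zeta$
does so in exactly one of its own fa\c cades. Proposition~\ref{axioms} therefore
gives the building axioms for $\I_\zeta$:

\begin{cor}
Each $\I_\zeta$ is an affine building. Its apartments are the sets $\bar\phi(A_f)$
such that the axes $\phi(a+tv_f)$ belong to $\zeta$.
\end{cor}

\subsection{Closure of a fa\c cade}

The images in $V/\spn f$ of the cones $g\geq f$ form the \emph{quotient fan}. It is a
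complete fan, ordered in the same way as these cones \cite[\S3.1]{Ful}, and it is
stable under the reflections of $A_f$. From the definitions,
\[ [b+h]\in N(a,g,\eps)\iff h\leq g\ \text{ and }\ b\in a+g+U_\eps+\spn h. \]
So the closure of $A_f$ in $\bar A$ is $\bigsqcup_{g\geq f}A_g$. For $h\geq f$ the
criterion can be read modulo $\spn f$, so this closure is the compactification of
$A_f$ for the quotient fan. The isomorphisms of Proposition~\ref{axioms} are given in
charts by elements of $W$, so they respect the quotient fans of the apartments of
$\I_\zeta$.

Say that $\zeta$ \emph{borders} $\zeta'$ if they contain axes $\phi(a+tv_f)$ and
$\phi(a+tv_g)$ respectively, with the same chart $\phi$ and $f\leq g$.

\begin{prop}
The building $\I_\zeta$ is locally finite, and its closure in $\ib$ is its
compactification for the quotient fan. This closure is the union of the $\I_{\zeta'}$
such that $\zeta$ borders $\zeta'$.
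\end{prop}

\demo Fix a chamber $c$ of $\I$ and an interior point $q$ of $c_0$. Let $\Psi_c$ be
the set of $\phi\in\Phi_c$ such that $\bar\phi(\bar A)$ meets $\I_\zeta$. For such a
$\phi$, some axis $\phi(q+tv_f)$ belongs to $\zeta$. By (I2) this axis is independent
of $\phi$, and applying $\rho_c$ shows that $f$ is too. So $\Psi_c$ is closed in
$\Phi_c$. By Theorem~\ref{main}(3),
\begin{equation}\label{cover}
\I_\zeta=\bigcup_{\phi\in\Psi_c}\bar\phi(A_f),\qquad
\overline{\I_\zeta}=\bigcup_{\phi\in\Psi_c}\bar\phi\bigl(\overline{A_f}\bigr).
\end{equation}
The apartments $\bar\phi(A_f)$ all contain the chamber $c_\zeta$ of $\I_\zeta$ that
has $\bar\phi([q+f])$ in its interior, and $\rho_c$ maps each of them isomorphically
onto $A_f$. Thus $\rho_c|_{\I_\zeta}$ is the retraction of $\I_\zeta$ centred at
$c_\zeta$, up to an identification of $A_f$ with the model apartment. Its fibres are
finite: for $\phi\in\Psi_c$, the point $\bar\phi([a+f])$ depends only on $\phi(a)$,
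which takes finitely many values. So $\I_\zeta$ is locally finite.

Every chamber of $\I_\zeta$ is some $c_\zeta$, because the preimage in $A$ of an open
chamber of a fa\c cade contains an interior point of a chamber. So the coordinates of
$\ib$ restrict, with repetitions, to the coordinates that define the compactification
of $\I_\zeta$ in Section~\ref{s:con}. This proves the first assertion.

By (\ref{cover}), $\overline{\I_\zeta}$ is contained in the stated union. Conversely,
let $\phi,a,f,g$ witness that $\zeta$ borders $\zeta'$, and let $r'\in\zeta'$. By
Corollary~\ref{tails}, some chart $\chi$ contains $r'(0)$ and is equal to $\phi$ on a
half-line $b+\R_+(v_f+v_g)$. By Lemma~\ref{roots}, no root is positive on one of
$v_f,v_g$ and negative on the other. So $\chi=\phi$ on $b+\R_+v_f$ and on
$b+\R_+v_g$. Hence $\bar\chi(A_f)\subset\I_\zeta$ and, by (I2),
$r'(\infty)\in\bar\chi(A_g)\subset\overline{\I_\zeta}$.\cqfd

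\end{document}
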